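\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\chiv}{\vec{\chi}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\begin{document}

\title{Condorcet Dimension, Hubs and Acyclic Sets\\ in Digraphs of Small Out-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest Condorcet dimension of an election is four or five. We show that
deciding which is equivalent to a question about one infinite digraph of
out-degree four: does it contain, for every probability measure on its vertices,
a well-founded Borel set of measure more than one half?

We answer this question positively, with measure at least $0.5165$, for every
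acyclic Borel digraph of out-degree four that avoids one configuration, which we
call a hub. For out-degree two the same argument gives $3/4$, which is optimal.
For finite digraphs no assumption on hubs is needed: every digraph with
out-degree at most four and large digirth has fractional dichromatic number less
than $2$, whatever its in-degrees. We do not settle the infinite case with hubs,
so the Condorcet dimension itself remains open.
\end{abstract}

\section{Introduction}

Our digraphs have no loops or parallel arcs, and $d(x)$ is the out-degree of a
vertex $x$. The \emph{digirth} is the length of a shortest directed cycle. The
\emph{fractional dichromatic number} $\chiv_f(D)$ of a finite digraph $D$ is the
least $c$ for which some random acyclic vertex set contains each vertex with
probability at least $1/c$.

\paragraph{Elections and Condorcet Winning Sets.}
An \emph{election} is a probability distribution on the rankings of a finite set
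of candidates. We write $a\succ S$ for the event that $a$ is ranked above all
members of $S$, and we set
\[
 \alpha_k=\sup_{\text{elections}}\ \min_{1\le |S|\le k}\ \max_{a}\ \Pr[a\succ S].
\]
A set $S$ with $\Pr[a\succ S]\le 1/2$ for all $a$ is a \emph{Condorcet winning
set}, and the least size of one is the \emph{Condorcet dimension} of the
election~\cite{ELS15}. The dimension is at most six by~\cite{CLRVW25}. It is at
most five by~\cite{SNL26}, where it is shown that
\begin{equation}\label{eq:snl}
 \alpha_k\le \min_{0\le t\le 1}\,(1-t+t^k).
\end{equation}
This gives $\alpha_2\le 3/4$ and $\alpha_4\le 0.5276$. In the other direction,
Karabekyan and Karpov~\cite{KK26} report a recent election of dimension at least
four and a computational bound $\alpha_4>0.4982$. The maximum dimension is five
exactly when $\alpha_4>1/2$.

Colinot and Newman~\cite{CN26} translated such questions into domination problems
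for digraphs with small fractional dichromatic number. Their digraphs have
unbounded degrees. Here we give each challenger arcs only to the $k$ candidates
that it has to beat, so the out-degree is at most $k$.

\paragraph{Finite Digraphs.}
Define
\[
 \beta_0=\beta_1=1,\qquad \beta_d=\beta_{d-1}-\tfrac14\beta_{d-1}^2\quad(d\ge2).
\]
Thus $\beta_2=\frac34$, $\beta_3=\frac{39}{64}$ and
$\beta_4=\frac{8463}{16384}>0.5165$. Moreover $\beta_d\sim 4/d$.

\begin{theorem}\label{thm:finite}
For all $k$ and $\eps>0$ there is a $g$ with the following property. Every finite
digraph with out-degrees at most $k$ and digirth at least $g$ has a random
acyclic set that contains each vertex $x$ with probability at least
$(1-\eps)\beta_{d(x)}$.
\end{theorem}

Some condition on short cycles is necessary, since the complete digraph on $k+1$
vertices has $\chiv_f=k+1$. The case $k=4$ gives a statement for committees in
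the spirit of McGarvey's theorem~\cite{McG53}.

\begin{corollary}\label{cor:mcgarvey}
There is a $g$ such that every finite digraph $D$ with out-degrees at most four
and digirth at least $g$ satisfies $\chiv_f(D)<1.94$. Moreover, there is an
election on $V(D)$ with $\Pr[x\succ N^+(x)]>0.516$ for every vertex $x$.
\end{corollary}

So a strict majority can be made to defeat any prescribed committees of four, as
long as each has its own challenger and the prescription has no short cycle.

\paragraph{Connecting Elections and Borel Digraphs.}
In an election of dimension five, one challenger must serve many committees. The
right model for this turns out to be infinite. A \emph{Borel digraph} has a
standard Borel space as its vertex set and a Borel set of arcs. A vertex set is
\emph{well-founded} if it contains no infinite directed walk. In a finite
digraph this just means acyclic.

\begin{theorem}\label{thm:equiv}
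For every $k$ there is an acyclic Borel digraph $X_k$ with out-degrees at most
$k$ such that
\[
 \alpha_k=\min_{\mu}\ \sup_{W}\ \mu(W),
\]
where $\mu$ ranges over the Borel probability measures on $X_k$ and $W$ ranges
over the well-founded Borel sets.
\end{theorem}

\begin{definition}
An infinite directed path is a \emph{hub path} if there are a vertex $v$ (a
\emph{hub}) and an integer $r$ such that every vertex on the path has a directed
path of length at most $r$ to $v$. A digraph is \emph{hub-free} if it has no hub
path.
\end{definition}

An acyclic digraph with finite in-degrees is hub-free. So is a digraph in which
any two vertices are joined by at most one directed path. Hub-free digraphs may
have uncountable in-degrees, and may have many transitive triangles.

\begin{theorem}\label{thm:borel}
Let $D$ be a hub-free acyclic Borel digraph with bounded out-degrees, let $\mu$
be a Borel probability measure on its vertices, and let $\eps>0$. Then $D$ has a
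well-founded Borel set $W$ with
\[
 \mu(W)\ge\int\beta_{d(x)}\,d\mu(x)-\eps .
\]
The constant $\beta_2=3/4$ is best possible, and $\beta_4$ cannot be replaced by
$0.5276$.
\end{theorem}

\paragraph{What Remains Open.}
The digraph $X_k$ has hubs, so Theorems~\ref{thm:equiv} and~\ref{thm:borel} fall
short of proving $\alpha_4>1/2$, and we obtain no new numerical bound on
$\alpha_4$. They do show that hubs are the only possible obstruction.

\begin{corollary}\label{cor:hubs}
Let $\mu$ attain the minimum in Theorem~\ref{thm:equiv}, and let $N$ be the set
of first vertices of hub paths in $X_k$. Then
$\alpha_k\ge\beta_k\,(1-\mu(N))$. In particular, $\mu(N)>0$ if $k=4$ and every
election has a Condorcet winning set of size four. The same holds if $k=2$ and
\eqref{eq:snl} is not tight.
\end{corollary}

\paragraph{Earlier Work.}
The dichromatic number of digraphs of large digirth was studied by
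Steiner~\cite{Ste20}, with bounds on both the in-degrees and the out-degrees. Our
proofs combine two known ideas. One is an induction with a potential that depends
on the degrees, due to Shearer~\cite{She83}; see~\cite{MS25} for a weighted
version. The other is ball growing~\cite{LR99}, which Seymour~\cite{Sey95} used
for directed cycles. We grow balls against the direction of the arcs and let
vertices of out-degree one have length zero. The second choice is what allows
$\beta_1=1$. Starting the recursion one step earlier would give only
$\beta_5<0.45$ for out-degree four. The digraph $X_k$ is built with the help of
the digraphs of~\cite{Cha05,AHLNVW15}.

\section{Growing Balls}\label{sec:balls}

This section applies to both finite and Borel digraphs. Let $D$ have out-degrees
at most $k$, where $k\ge2$, and let $w$ be a finite measure on its vertices. Fix
$0<\eta<1/2$ and put
\[
 V_0=1,\qquad V_d=(1-\eta)\beta_d\ \ (d\ge1),\qquad
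 \sigma=\tfrac14\eta(1-\eta)\beta_k^2,\qquad m=\lceil1/\eta\rceil .
\]
The sequence $V_d$ is decreasing. For $2\le d\le k$ and every real $q$,
\begin{equation}\label{eq:key}
 q^2+(1-q)V_{d-1}\ \ge\ V_{d-1}-\tfrac14V_{d-1}^2
 \ =\ V_d+\tfrac14\eta(1-\eta)\beta_{d-1}^2\ \ge\ V_d+\sigma .
\end{equation}
Taking $q=0$ shows that $\Delta_d:=V_{d-1}-V_d\ge\sigma$. The \emph{potential} of
$D$ is $\Phi(D)=\int V_{d(x)}\,dw(x)$.

\begin{definition}
A \emph{reduction} is a partition of the vertices into Borel sets $F,U,P,Z$ such
that $F$ and $P$ are well-founded, no arc goes from $U\cup P$ to $F$, and no arc
goes from $P$ to $U$. Its \emph{gain} is
\[
 w(F)+w(P)+\Phi(D[U])-\Phi(D).
\]
It is \emph{good} if its gain is nonnegative and $w(F\cup P\cup Z)>0$.
\end{definition}

We keep $F$ and $P$, discard $Z$, and continue with $U$. If $A\subseteq U$ is
well-founded, then so is $F\cup A\cup P$, because arcs between these three sets
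only go from left to right. Note that passing to $D[U]$ cannot decrease the
contribution of a vertex of $U$ to the potential.

\subsection{The Reduction Defined by a Ball}

Call a vertex \emph{branching} if its out-degree is at least two, and let $H$ be
the set of such vertices. From any vertex $x$, follow the unique out-arc for as
long as the out-degree is one. If this walk reaches $H$, then its last vertex is
the \emph{root} of $x$ and its length is the \emph{height} of $x$. A branching
vertex is its own root and has height zero.

Suppose that every vertex has a root. The \emph{targets} of $y\in H$ are the
roots of its out-neighbors. The \emph{target distance} from $y\in H$ to a subset
of $H$ is the least number of steps, each from a vertex to one of its targets,
needed to get there.

Let $S\subseteq H$ and $R\ge0$. Let $L_r$ be the set of branching vertices at
target distance exactly $r$ to $S$. Let $B$ consist of all vertices whose root
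lies in $L_0\cup\dots\cup L_{R-1}$. Choose $j\in\{1,\dots,m\}$ such that the
vertices of height $j$ in $B$ have weight at most $\eta\,w(B\setminus H)$. Given
an exceptional set $E\subseteq B\cap H$, define:
\begin{itemize}
\item $F$: the vertices of $B\setminus E$ of height less than $j$;
\item $Z$: the vertices of $L_R$, of $E$, and those of height $j$ in $B$;
\item $P$: the vertices of height more than $j$ in $B$, and the vertices of
positive height whose root is in $L_R$;
\item $U$: all other vertices.
\end{itemize}

\begin{lemma}\label{lem:ball}
If $F$ is well-founded, then this partition is a reduction with gain at least
\begin{equation}\label{eq:gain}
 \sum_{r<R}\int_{L_r}(1-V_{d(y)})\,dw-\int_{L_R}V_{d(y)}\,dw
 +\int_{L_{R+1}}\Delta_{d(y)}\,dw-w(E).
\end{equation}
\end{lemma}

\begin{proof}
Each vertex of $P$ has a single out-neighbor, which lies in $P\cup Z$ and has
smaller height. So $P$ is well-founded and sends no arc to $F\cup U$. A vertex
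with an out-neighbor in $B$ either has the same root as that neighbor or is
branching at target distance at most $R$ to $S$. In both cases it is not in $U$.
Hence we have a reduction.

The vertices of $B\setminus H$ contributed $(1-\eta)w(B\setminus H)$ to
$\Phi(D)$, and we keep at least that much of their weight. All vertices of
positive height with root in $L_R$ are kept. The branching vertices of $B$ and
the vertices of $L_R$ account for the first, second and fourth terms
of~\eqref{eq:gain}. Each $y\in L_{R+1}$ lies in $U$ and has an out-neighbor with
root in $L_R$. That neighbor is not in $U$, so the contribution of $y$ rises by
at least $\Delta_{d(y)}$.
\end{proof}

\subsection{Choosing the Radius}

The next lemma finds a radius with positive gain, however irregularly the layers
grow.

\begin{lemma}\label{lem:radius}
For every $C\ge1$ there is an $R_0=R_0(k,\eta,C)$ with the following property.
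Let $a_{r,d}\ge0$ for $r\ge0$ and $2\le d\le k$, and put $a_r=\sum_d a_{r,d}$.
Suppose that $a_0=1$ and $a_r\le C^r$ for all $r$. Then
\[
 G_R:=\sum_{d=2}^k\Big((1-V_d)\sum_{r<R}a_{r,d}-V_d\,a_{R,d}
 +\Delta_d\,a_{R+1,d}\Big)
\]
is positive for some $R\le R_0$.
\end{lemma}

\begin{proof}
The admissible arrays form a compact set in the product topology, and each
condition $G_R>0$ is open. It therefore suffices to derive a contradiction from
the assumption that $G_R\le0$ for all $R\ge 0$.

Let $0<q<1$ and $M\ge1$, and consider the nonpositive sum
$(1-q)\sum_{R=0}^Mq^RG_R$. The coefficient of $a_{0,d}$ in it is
$q-V_d-(1-V_d)q^{M+1}$. For $1\le r\le M$, the coefficient of $a_{r,d}$ is
\[
 q^{r-1}\big(q^2+(1-q)V_{d-1}-V_d\big)-(1-V_d)q^{M+1}.
\]
The coefficient of $a_{M+1,d}$ is nonnegative. Write $b_M=a_0+\dots+a_M$.
By~\eqref{eq:key},
\begin{equation}\label{eq:series}
 \sum_d(q-V_d)a_{0,d}+\sigma\sum_{r=1}^Mq^{r-1}a_r\ \le\ q^{M+1}b_M .
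\end{equation}
Let $\rho\ge1/C$ be the radius of convergence of $A(z)=\sum_r a_rz^r$.

Suppose first that $\rho>3/4$, and take $q=3/4$. The right side
of~\eqref{eq:series} tends to zero. The left side is at least $3\eta/4$, since
$V_d\le\frac34(1-\eta)$ for $d\ge2$. This is a contradiction.

So $\rho\le3/4$. Take $q=\rho(1+\sigma/32)$, which is at most $7/8$, and put
$T_M=\sum_{r=0}^Mq^rb_r$. Then $T_M\to\infty$ because $q>\rho$. Also
$\sum_{r=0}^Mq^ra_r\ge(1-q)T_M\ge T_M/8$. Hence \eqref{eq:series} gives
\[
 T_M-T_{M-1}=q^Mb_M\ \ge\ \sigma\,(T_M/8-1)-1\ \ge\ \frac{\sigma}{16}\,T_M
\]
for all large $M$. The series $\sum_MT_Mz^M$ therefore has radius of convergence
at most $(1+\sigma/16)^{-1}$. But this series equals $A(qz)/((1-qz)(1-z))$, which
converges for $|z|<\rho/q=(1+\sigma/32)^{-1}$. This is again a contradiction.
\end{proof}

\section{Finite Digraphs}\label{sec:finite}

Lemma~\ref{lem:ball} needs the set $F$ to be acyclic. When in-degrees are
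unbounded, a ball of small radius may contain a long cycle. We avoid this by
growing the ball around a \emph{lightest} branching vertex.

\begin{lemma}\label{lem:finite}
Let $R_0=R_0(k,\eta,1/\sigma)$ and let $g>m(R_0+1)\sigma^{-R_0}$. If $D$ is
finite and nonempty, has digirth at least $g$, and all its weights are positive,
then $D$ has a good reduction.
\end{lemma}

\begin{proof}
If $D$ has a sink, let $P$ consist of that sink and put all other vertices in
$U$. So assume that there is no sink.

Next suppose that the set $Y$ of vertices without a root is nonempty. Each vertex
of $Y$ has exactly one out-neighbor, which is also in $Y$. The cycles of $D[Y]$
are thus disjoint. Let $Z$ contain a lightest vertex of each, so that
$w(Z)\le w(Y)/g\le\eta\,w(Y)$. Taking $P=Y\setminus Z$ and $F=\emptyset$ gives a
good reduction. So assume that every vertex has a root.

For $x\in H$, let $L_r(x)$ be the layers defined by $S=\{x\}$. Apply
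Lemma~\ref{lem:ball} with $R=0$. Here $F$ is empty, and the gain is at least
$\sigma\,w(L_1(x))-w(x)$. We may therefore assume that
\[
 w(L_1(x))\le w(x)/\sigma\qquad\text{for all }x\in H .
\]
Let $v$ be a lightest vertex of $H$. Since
$L_{r+1}(v)\subseteq\bigcup_{x\in L_r(v)}L_1(x)$, we have
$w(L_r(v))\le\sigma^{-r}w(v)$. By the choice of $v$, this implies
$|L_r(v)|\le\sigma^{-r}$.

Let $a_{r,d}$ be the weight of the vertices of out-degree $d$ in $L_r(v)$,
divided by $w(v)$. Lemma~\ref{lem:radius} gives an $R\le R_0$ with $G_R>0$. Use
this radius with $S=\{v\}$ and $E=\emptyset$. The set $F$ has at most
$(R_0+1)\sigma^{-R_0}$ branching vertices, and its other vertices have height
less than $m$. A cycle in $F$ would thus have length less than $g$, so $F$ is
acyclic. By Lemma~\ref{lem:ball}, the gain is at least $w(v)G_R>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume that $k\ge2$ and $\eps<1/2$. Take $\eta=\eps$ and $g$ as in
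Lemma~\ref{lem:finite}. The hypotheses pass to induced subdigraphs. By induction
on the number of vertices, for every positive weighting $w$ there is an acyclic
set $A$ with $w(A)\ge\sum_xV_{d(x)}w(x)$. By continuity the same holds for
nonnegative weightings. Linear programming duality now gives a random acyclic set
that contains each $x$ with probability at least $V_{d(x)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mcgarvey}]
Take $k=4$ and $\eps=10^{-4}$, so that $(1-\eps)\beta_4>0.516>1/1.94$. Turn the
random acyclic set $A$ into a ranking as in~\cite{CN26}: first list $A$ in an
order in which its arcs point forward, and then list the other vertices. Every
$x\in A$ is ranked above all its out-neighbors.
\end{proof}

\section{Borel Digraphs without Hubs}\label{sec:borel}

A Borel digraph has no lightest vertex. Instead we grow balls around a sparse
random set. We use the following standard facts (see~\cite{Kec95}). The
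out-neighbors can be listed by $k$ partial Borel maps, by the Lusin--Novikov
theorem. There is also a refining sequence of finite Borel partitions that
separates points. Given one such partition, a \emph{$\delta$-sample} is the union
of a random collection of its cells, each chosen independently with probability
$\delta$.

Call $w$ \emph{quasi-invariant} if, for every null set, the set of vertices that
can reach it is also null. This property passes to induced subdigraphs, and so
does being hub-free.

\begin{lemma}\label{lem:borel}
Let $D$ be a hub-free acyclic Borel digraph with out-degrees at most $k$, and let
$w$ be nonzero and quasi-invariant. Then $D$ has a good reduction.
\end{lemma}

\begin{proof}
If the sinks have positive measure, we take them as $P$.

Let $Y$ be the set of vertices from which the walk along unique out-arcs
continues forever, and suppose that $w(Y)>0$. Choose $\ell$ with
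$(1-\eta/2)^\ell\le\eta/4$. Choose a partition that separates the first $\ell$
vertices of the walk from $y$, for all $y\in Y$ outside a set of measure
$\eta\,w(Y)/4$. Take an $(\eta/2)$-sample $S$. Let $Z$ consist of $S\cap Y$ and
of all $y\in Y$ whose walk avoids $S$ in its first $\ell$ vertices. The expected
measure of $Z$ is at most $\eta\,w(Y)$. Since $Y\setminus Z$ has no path with
$\ell$ vertices, some outcome gives a good reduction with $P=Y\setminus Z$.

Otherwise the sinks and $Y$ are both null. Discard them, together with all
vertices that can reach them. This removes a null set and changes no remaining
out-degree. Now every vertex has a root, and $w(H)>0$ by quasi-invariance. Scale
$w$ so that $w(H)=1$.

For $y\in H$, let $n_r(y)\le k^r$ be the number of branching vertices to which
$y$ has target distance exactly $r$. Apply Lemma~\ref{lem:radius} to
\[
 a_{r,d}=\int_{\{y\in H:\ d(y)=d\}}n_r(y)\,dw(y),
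\]
and fix $R$ with $G_R>0$. Let $Q(y)$ be the set of branching vertices to which
$y$ has target distance at most $R+1$. Its size is at most
$K=\sum_{r\le R+1}k^r$.

Given a partition and an integer $M$, call $y\in H$ \emph{regular} if the
vertices of $Q(y)$ lie in distinct cells and $y$ has a path of length at most $M$
to each of them. For any $\delta>0$, we can choose the partition and $M$ so that
the irregular vertices have measure at most $\delta$. Let $S$ be the intersection
of $H$ with a $\delta$-sample. Apply the construction of
Section~\ref{sec:balls}, where $E$ consists of those $y\in B\cap H$ that are
irregular or satisfy $|Q(y)\cap S|\ge2$.

We first check that $F$ is well-founded. An infinite path in $F$ meets $H$ at
least once in every $m$ steps. Each of its branching vertices $y$ has a unique
vertex $s(y)\in Q(y)\cap S$, and the target distance from $y$ to $s(y)$ is less
than $R$. If $y'$ is the next branching vertex on the path, then $y'$ is a target
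of $y$. So $s(y')\in Q(y)$, which forces $s(y')=s(y)$. By regularity, every
vertex of the path can reach this one vertex in at most $M+m$ steps. This is a
hub path, a contradiction.

It remains to estimate the gain. For regular $y$ and $r\le R+1$, we have
$\Pr[y\in L_r]=\delta\,n_r(y)+O(\delta^2)$ and $\Pr[y\in E]=O(\delta^2)$, where
the constants depend only on $K$. For every $y\in H$, the probability that $Q(y)$
meets $S$ is at most $K\delta$. The irregular vertices therefore contribute
$O(\delta^2)$ to the expectation of~\eqref{eq:gain}. Hence this expectation is
$\delta G_R+O(\delta^2)$, which is positive for small $\delta$. Fix an outcome
with positive gain. It has $w(F\cup P\cup Z)>0$, since otherwise quasi-invariance
would make the gain zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Let $k\ge2$ bound the out-degrees, and let $f_1,\dots,f_k$ list the
out-neighbors. Let $\nu$ be a combination, with positive coefficients summing to
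one, of the push-forwards of $\mu$ under all finite compositions of these maps.
Then $w=\mu+\eta\nu$ is quasi-invariant.

Start with $U_0=V(D)$. As long as $w(U_\gamma)>0$, apply Lemma~\ref{lem:borel} to
$D[U_\gamma]$. This gives sets $F_\gamma$, $P_\gamma$ and $U_{\gamma+1}$. At a
limit ordinal, take the intersection of the earlier sets $U_\gamma$. Every step
removes positive measure, so the process stops at a countable ordinal. At each
stage $\lambda$ we have
\[
 \sum_{\gamma<\lambda}w(F_\gamma\cup P_\gamma)+\Phi(D[U_\lambda])\ \ge\ \Phi(D).
\]
At successor stages this holds because the reductions are good. At limit stages
it follows by dominated convergence, since the out-degree of each surviving
vertex is eventually constant.

At the end $\Phi(D[U_\lambda])=0$. Hence there are finitely many stages
$\gamma_1<\dots<\gamma_n$ such that the union $W$ of
\[
 F_{\gamma_1},\dots,F_{\gamma_n},\ P_{\gamma_n},\dots,P_{\gamma_1}
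\]
has $w(W)\ge\Phi(D)-\eta$. Each set in this list is well-founded, and arcs between
different sets go from left to right. So $W$ is well-founded, and
$\mu(W)\ge\int\beta_{d(x)}\,d\mu-3\eta$. Taking $\eta\le\eps/3$ proves the bound.

For sharpness we use the threshold argument behind~\eqref{eq:snl}. Let the
vertices be the labelings of the infinite rooted $k$-ary tree by distinct numbers
in $[0,1]$. Give each labeling $x$ arcs to its $k$ subtrees $x_1,\dots,x_k$, and
let $\mu$ choose the labels independently and uniformly. This digraph is acyclic.
It is also hub-free, because a given labeling occurs at most once as a subtree of
$x$. Under $\mu$, the subtrees $x_i$ are independent with law $\mu$.

Let $W$ be a well-founded Borel set. For $x\in W$, let $f(x)$ be the number of
vertices on a longest path in $W$ that starts at $x$. This is finite by K\H{o}nig's
lemma. Put $f=0$ outside $W$. Then $f(x)>f(x_i)$ for all $x\in W$ and all $i$.
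Given $0<t<1$, choose $\tau$ with $\mu(f<\tau)\le t\le\mu(f\le\tau)$. Each $x\in W$
has either $f(x)>\tau$, or $f(x_i)<\tau$ for all $i$. So $\mu(W)\le1-t+t^k$. This
is $3/4$ for $k=2$ and $t=1/2$, and it is less than $0.5276$ for $k=4$ and
$t=0.63$.
\end{proof}

\section{Equivalence of Elections and Well-Founded Sets}\label{sec:equiv}

We need the following known result.

\begin{theorem}[\cite{Cha05,AHLNVW15}]\label{thm:girth}
For all $k$ and $g$, some finite digraph of digirth at least $g$ has the property
that every set of at most $k$ vertices has a common in-neighbor.
\end{theorem}

A \emph{challenger map} is a function $h:C^k\to C$, where $C$ is a nonempty finite
set. List all of them, up to isomorphism, as $(C_1,h_1),(C_2,h_2),\dots$. A vertex
of $X_k$ assigns to each node of the infinite rooted $k$-ary tree a label in
$\prod_jC_j$. We require that, for every $j$, the $j$th coordinate at each node is
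$h_j$ applied to the $j$th coordinates at its children. Each vertex $x$ has arcs
to its $k$ subtrees $x_1,\dots,x_k$.

The space $X_k$ is compact, metrizable and zero-dimensional. It is nonempty by
compactness, since trees of finite depth can be labeled from the leaves up. The
map $x\mapsto(x_1,\dots,x_k)$ is a homeomorphism from $X_k$ onto $X_k^k$. For
every $g$, some $h_j$ selects common in-neighbors in a digraph from
Theorem~\ref{thm:girth}. Looking at the $j$th coordinate of the root label shows
that $X_k$ has no cycle shorter than $g$. So $X_k$ is acyclic.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We first show that $\sup_W\mu(W)\ge\alpha_k$ for every $\mu$. Take an election in
which every $k$-tuple $S$ of candidates has a challenger $h(S)$ with
$\Pr[h(S)\succ S]\ge\alpha$. We may assume that $h=h_j$. Let $c(x)$ be the $j$th
coordinate of the root label of $x$. For a ranking $\succ$, put
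\[
 W_\succ=\{x:\ c(x)\succ c(x_i)\text{ for all }i\}.
\]
The candidates $c(x)$ strictly descend in the ranking along any path in
$W_\succ$, so this set is well-founded. Every $x$ lies in $W_\succ$ with
probability at least $\alpha$. Hence $\mu(W_\succ)\ge\alpha$ for some ranking.

Now we construct a $\mu$ with $\mu(W)\le\alpha_k$ for every well-founded Borel set
$W$. Let $\pi_n(x)$ record the first $n$ coordinates of the labels at depth at
most $n$, and let $A_n=\pi_n(X_k)$. This is a finite set. The values
$\pi_n(x_1),\dots,\pi_n(x_k)$ determine $\pi_n(x)$, so they define a challenger
map $\hat h_n$ on $A_n$. By the definition of $\alpha_k$, every election on $A_n$
has a $k$-tuple $S$ with $\Pr[\hat h_n(S)\succ S]\le\alpha_k$. By the minimax
theorem, there is then a random $k$-tuple $S$ such that
\begin{equation}\label{eq:minimax}
 \Pr_S[\hat h_n(S)\succ S]\le\alpha_k\qquad\text{for every ranking $\succ$ of }A_n .
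\end{equation}
Lift its distribution to a probability measure $\mu_n$ on $X_k^k\cong X_k$. Let
$\mu$ be a weak limit of a subsequence of the $\mu_n$.

Suppose that $W$ is well-founded and $\mu(W)>\alpha_k$. Define $f$ from the longest
paths in $W$, as in the proof of Theorem~\ref{thm:borel}. After truncating $f$ at
a large enough value, it has finite range, and the set
\[
 I(f)=\{x:\ f(x)>f(x_i)\text{ for all }i\}
\]
has measure more than $\alpha_k$. Consider the sum of $\mu$ and its $k$
push-forwards under the maps $x\mapsto x_i$. With respect to this measure, $f$
agrees with a locally constant function $f'$ outside an arbitrarily small set. We
may therefore assume that $\mu(I(f'))>\alpha_k$.

The set $I(f')$ is both open and closed, so $\mu_n(I(f'))>\alpha_k$ for infinitely
many $n$. For large $n$, the value $f'(x)$ depends only on $\pi_n(x)$. Ranking
$A_n$ by decreasing $f'$, with ties broken arbitrarily, then
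contradicts~\eqref{eq:minimax}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hubs}]
By K\H{o}nig's lemma, $x\in N$ exactly when there are a descendant $v$ of $x$ and
an integer $r$ such that arbitrarily long paths from $x$ stay within distance $r$
to $v$. Hence $N$ is Borel. The subdigraph induced by its complement is hub-free.
Applying Theorem~\ref{thm:borel} to that subdigraph and then
Theorem~\ref{thm:equiv} gives $\alpha_k\ge\beta_k(1-\mu(N))$. The last two claims
follow from $\beta_4>1/2$ and $\beta_2=3/4$.
\end{proof}

\section{Digraphs with Hubs}

We used the absence of hubs only once, to show that the set $F$ in
Lemma~\ref{lem:borel} is well-founded. In a finite digraph the choice of a
lightest vertex does the same job, even when the in-degrees are large. We believe
that the assumption is unnecessary for small out-degrees.

\begin{conjecture}\label{conj:hubs}
Let $D$ be an acyclic Borel digraph with out-degrees at most four, and let $\mu$
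be a Borel probability measure on its vertices. Then $D$ has a well-founded Borel
set of measure more than $1/2$.
\end{conjecture}

By Theorem~\ref{thm:equiv}, the single case $D=X_4$ of
Conjecture~\ref{conj:hubs} is equivalent to the existence of an election with
Condorcet dimension five.

\end{document}
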